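\documentclass[letterpaper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{numlessthm}{Theorem}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title{Detection of isolated incompressible surfaces in small knot manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
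Culler and Shalen produce incompressible surfaces from ideal points of the character variety. We prove a converse which allows surfaces of any genus and uses no classification of surfaces. Let $M$ be a small knot manifold, and suppose that the Dehn filling $M(\alpha)$ is irreducible and contains only one incompressible surface $F$. We show that $\alpha$ is strongly detected provided that each side of $F$ has a projective representation of rank two, over some field, in which $\pi_1F$ fixes a line that the side does not. No compatibility between the two representations is required. The condition always holds for tori. In higher genus it holds unless $\pi_1F$ maps onto the maximal metabelian quotient of the group of a side. This is a partial answer to the question of Chesebro and Tillmann on undetected boundary slopes of small knots.
\end{abstract}

\section{Introduction}
\label{intro}

When a curve of representations of a 3-manifold group in $PSL_2(\C)$ goes to infinity, the manifold comes apart along a surface. On each complementary piece the representations can be conjugated so that they converge, and the limits are reducible on the surface. To reverse this process one must find representations of the pieces which are reducible on the surface, arrange that their eigenvalues agree there, and then deform them to representations of the whole manifold. In this paper we show that, in a broad setting, the second and third steps can always be carried out once the first has been.

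All of our 3-manifolds are compact, connected and orientable.

\begin{defn}
A connected, two-sided, properly embedded surface is \textbf{essential} if it is incompressible and is neither a sphere nor boundary parallel. A \textbf{knot manifold} is an irreducible 3-manifold $M$ whose boundary is an incompressible torus. It is \textbf{small} if it contains no closed essential surface. We write $M(\alpha)$ for the Dehn filling of $M$ along a slope $\alpha$.
\end{defn}

\begin{defn}
An essential surface is \textbf{detected} if some number of parallel copies of it arise from an ideal point of a curve in the $PSL_2(\C)$ character variety by the construction of Culler and Shalen~\cite{cs,bz}. A slope $\alpha$ is \textbf{strongly detected} if there is an ideal point at which $\tr^2\alpha$ is finite, while $\tr^2\beta$ has a pole for a second slope $\beta$.
\end{defn}

For the exterior of a knot in $S^3$ all representations lift to $SL_2(\C)$, and the strongly detected slopes are the slopes of the sides of the Newton polygon of the $A$-polynomial~\cite{ccgls}.

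We recall what is known about detection. Ohtsuki~\cite{ohtsuki} determined the detected surfaces in 2-bridge knot exteriors. Segerman~\cite{segerman} proved that in a hyperbolic punctured torus bundle every essential surface other than a fiber or semi-fiber is detected. Both start from a list of all essential surfaces and solve the limiting equations explicitly. Kabaya~\cite{kabaya} and Dunfield and Garoufalidis~\cite{dg} give criteria for a surface in a suitable position in an ideal triangulation. Paoluzzi and Porti~\cite{pp} detect Conway spheres, and Wang~\cite{wang1,wang2,wang3} detects families of once and twice punctured tori and of Conway spheres. There the limits come from geometric structures on the pieces, which is special to Euclidean surfaces. In the other direction, Schanuel and Zhang~\cite{sz} and Chesebro and Tillmann~\cite{ct} found boundary slopes that are not strongly detected, and Garden and Tillmann~\cite{gt} give a closed essential surface that is not detected in any characteristic. Friedl, Kitayama and Nagel~\cite{fkn} detect every essential surface using $SL_n(\C)$, with $n$ depending on the surface.

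The examples of \cite{sz} and \cite{ct} are not small. Chesebro and Tillmann~\cite[Question 5]{ct} ask whether a small knot can have a strict boundary slope that is not strongly detected. Our results concern this question.

\begin{defn}
Let $W$ be a 3-manifold with connected boundary $F$, and let $k$ be a field. A representation $\pi_1W\to PGL_2(k)$ is \textbf{boundary reducible} if some point of $\mathbb{P}^1(k)$ is fixed by $\pi_1F$ but not by $\pi_1W$. We call $W$ \textbf{visible} if it has a boundary reducible representation over some field.
\end{defn}

\begin{thm}
\label{main}
Let $M$ be a small knot manifold. Suppose that $M(\alpha)$ is irreducible and contains exactly one essential surface $F$ up to isotopy. If $F$ is non-separating, or if both sides of $F$ are visible, then $\alpha$ is strongly detected. In the second case, every essential surface of slope $\alpha$ with the least possible number of boundary components is detected.
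\end{thm}

The two sides are tested separately, possibly over different fields, and the gluing map plays no part in the test.

\begin{thm}
\label{criteria}
In Theorem \ref{main}, a side $W$ of $F$, with group $G=\pi_1W$, is visible in each of these cases:
\begin{enumerate}
\item $F$ is a torus.
\item The map $\pi_1F\to G/G''$ is not onto.
\end{enumerate}
\end{thm}

Thus visibility can only fail if the universal abelian cover of $W$ has all of its first homology carried by its boundary, as it does for a handlebody. This is the higher genus analogue of having Alexander polynomial one.

\begin{cor}
\label{maincor}
Suppose that $\alpha$ is a boundary slope of a small knot manifold $M$ and is not strongly detected. Then $M(\alpha)$ is Haken. Moreover, either it contains two non-isotopic essential surfaces, or its only essential surface $F$ separates, has genus at least two, and has a side whose maximal metabelian quotient is the image of $\pi_1F$.
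\end{cor}

\begin{proof}
By \cite[Theorem 2.0.3]{cgls}, $M(\alpha)$ is Haken, a connected sum of two lens spaces, or $S^2\times S^1$. In the last two cases $M(\alpha)$ has a curve of $PSL_2(\C)$ characters. The function $\tr^2\alpha$ is constant on this curve. Since $M$ is small, some peripheral trace has a pole at each ideal point, so $\alpha$ would be strongly detected. In the Haken case apply Theorems \ref{main} and \ref{criteria}.
\end{proof}

\begin{rmk}
We do not settle the question of Chesebro and Tillmann, since both alternatives of Corollary \ref{maincor} remain open. Nor do our results contain those of \cite{ohtsuki} and \cite{segerman}, which allow a slope to carry several surfaces. On the other hand, visibility is not an artefact of our method: Proposition \ref{converse} shows that it is necessary for detection at an ideal point of the kind we construct.
\end{rmk}

Here is an outline of the proof. In section \ref{minimal} we take a surface $S$ of slope $\alpha$ with as few boundary components as possible, following Culler, Gordon, Luecke and Shalen~\cite{cgls}. It caps off to $F$, and the group of each side is generated by $\pi_1S$ and a loop crossing any one annulus of $\partial M\setminus\partial S$ on that side.

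In section \ref{reducible} we study the boundary reducible representations of one side. If $F$ has genus $g$, they form a variety of dimension $g$, which the eigenvalues along $F$ map finitely to a torus of dimension $2g$. The dimension count works over $\Z$, so a single representation over a finite field produces a whole complex variety.

We then need the two $g$-dimensional varieties to meet in this torus. They can only fail to do so by meeting at infinity. In section \ref{spirals} we show that an intersection at infinity would give a second essential surface, spiralling around $F$. This takes the place of the explicit solutions in earlier work.

Finally, in section \ref{limiting}, we introduce a parameter $\eps$ and write equations which describe representations of $\pi_1M$ when $\eps\neq0$, and our matching pair when $\eps=0$. The pair is isolated among solutions with $\eps=0$, so it lies on a curve of true representations provided that we have fewer equations than unknowns. This last argument is the one Segerman uses for his tilde equations in \cite{segerman}. To make the count work we must show that one of our equations is redundant near $\eps=0$. That is a limiting form of Thurston's dimension bound~\cite[Theorem 5.6]{thurston}.

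\section{The Minimal Surface of a Slope}
\label{minimal}

From now on $M$, $\alpha$ and $F$ are as in Theorem \ref{main}, and $Y=M(\alpha)$. Since $M$ is small, $b_1(M)=1$. If $F$ is non-separating then there is an epimorphism $\pi_1M\to\Z$ which kills $\alpha$. It does not kill all of $\pi_1\partial M$, so the diagonal representations strongly detect $\alpha$.

We therefore assume that $F$ separates $Y$ into sides $Y_1$ and $Y_2$. Then $Y$ is a rational homology sphere, as otherwise it would contain a non-separating essential surface. Let $g\geq1$ be the genus of $F$. Disjoint isotopic essential surfaces cobound a product~\cite{waldhausen}, so:
\begin{equation}
\label{smallside}
\begin{array}{c}
\text{every closed, connected, two-sided incompressible surface in $Y_i$,}\\
\text{other than a sphere, is parallel to $F$.}
\end{array}
\end{equation}

Isotoping $F$ to meet the filling solid torus minimally shows that $\alpha$ is a boundary slope. Let $S\subset M$ be an essential surface of slope $\alpha$ whose number $n$ of boundary components is least. It separates, since $Y$ is a rational homology sphere, and so $n$ is even. We use the following, which is established in the course of proving \cite[Theorem 2.0.3]{cgls}.

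\begin{numlessthm}[sections 2.2 and 2.3 of \cite{cgls}]
Let $M$ be small, let $M(\alpha)$ be a rational homology sphere, and let $S$ be an essential surface of slope $\alpha$ with the fewest boundary components. If $S$ is planar then $M(\alpha)$ is a connected sum of two lens spaces. Otherwise $S$ caps off to an incompressible surface in $M(\alpha)$.
\end{numlessthm}

So we may assume that $S=F\cap M$. Put $N_i=Y_i\cap M$. Label the components of $\partial S$ as $c_1,\ldots,c_n$ in cyclic order on $\partial M$, and orient them all parallel to $\alpha$. Then
\begin{equation}
\label{homology}
\sum_j(-1)^j[c_j]=0\quad\text{in }H_1(S).
\end{equation}
Let $A_j\subset\partial M$ be the annulus between $c_j$ and $c_{j+1}$, with indices modulo $n$. We arrange that $A_j$ lies in $N_1$ for odd $j$ and in $N_2$ for even $j$.

Join a base point in $S$ to the curves $c_j$ by disjoint arcs, making them based loops. Let $x_j$ be the loop which runs out to $c_j$, crosses $A_j$, and returns from $c_{j+1}$. In the group of the side containing $A_j$ we have
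\begin{equation}
\label{conj}
c_jx_j=x_jc_{j+1}.
\end{equation}
The product $\beta=x_1x_2\cdots x_n$ is a peripheral element dual to $\alpha$. The group $\pi_1Y_i$ is the quotient of $\pi_1N_i$ by the normal closure of the $c_j$.

\begin{lemma}
\label{generate}
Each $N_i$ is a handlebody of genus $r=g+n/2$. For every $j$ with $A_j\subset N_i$, the group $\pi_1N_i$ is generated by $\pi_1S$ and $x_j$.
\end{lemma}

\begin{proof}
This is the tubing argument of \cite{cgls}. Let $R$ be either $S\cup A_j$ or all of $\partial N_i$. Compress $R$ into $N_i$ as far as possible. We obtain a compression body $V\subset N_i$, with $\pi_1R\to\pi_1V$ onto, whose frontier $R'$ is incompressible in $N_i$. As $S$ is incompressible, $R'$ is incompressible in $M$.

A boundary parallel torus cannot be disjoint from $S$, and $M$ is small, so the closed components of $R'$ are spheres. The other components have fewer than $n$ boundary curves, so they are boundary parallel annuli. The resulting balls and solid tori of parallelism cannot contain $S$, so they lie on the side of $R'$ away from $V$. Thus $N_i$ is obtained from $V$ by attaching balls along spheres and solid tori along longitudinal annuli. It follows that $\pi_1R\to\pi_1N_i$ is onto, and, from the case $R=\partial N_i$, that $N_i$ is a handlebody. Its genus is given by $\chi(\partial N_i)=\chi(S)$.
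\end{proof}

The group $\pi_1S$ is free of rank $2g+n-1=2r-1$. Fix a basis $\mathcal{S}$ consisting of $c_1,\ldots,c_{n-1}$ and $2g$ standard handle generators. By the surface relation and \eqref{homology},
\begin{equation}
\label{cn}
c_n=u_1c_1u_2,
\end{equation}
where $u_1$ and $u_2$ are words in $\mathcal{S}\setminus\{c_1\}$.

\section{Boundary Reducible Representations}
\label{reducible}

\subsection{The varieties $\B_i$}

Let $e_1,e_2$ be the standard basis of the plane. For a representation $\rho\colon\pi_1N_i\to SL_2$, write $a(\gamma)$ for the upper left entry of $\rho(\gamma)$. Since $\pi_1N_i$ is free, these representations are the points of $SL_2^{\,r}$.

\begin{defn}
\label{defB}
$\B_i$ is the closed subscheme of $SL_2^{\,r}$, over $\Z$, defined by the following equations.
\begin{enumerate}
\item The lower left entry of $\rho(s)$ is zero for each $s\in\mathcal{S}$.
\item $\rho(x_i)e_1=e_2$.
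\item $a(c_j)^2=1$ for all but one of the $n/2$ indices $j$ with $A_j\subset N_i$.
\end{enumerate}
\end{defn}

There are $(2r-1)+2+(n/2-1)=3r-g$ equations. By Krull's theorem, each irreducible component of $\B_i$ over a field has dimension at least $g$, and each irreducible component over $\Z$ has dimension at least $g+1$.

\begin{lemma}
\label{sutures}
Let $k$ be a field, let $\rho\colon\pi_1N_i\to SL_2(k)$ satisfy equations 1 and 2, and let $A_j\subset N_i$. Then the lower left entry of $\rho(x_j)$ is non-zero, and $a(c_j)a(c_{j+1})=1$. If $\rho$ also satisfies equations 3, then $\rho(c_j)=\pm I$ for all $j$.
\end{lemma}

\begin{proof}
If $\rho(x_j)$ were upper triangular then, by Lemma \ref{generate}, so would be the whole image of $\rho$. This contradicts equation 2. So $e_1$ and $\rho(x_j)e_1$ are independent. By \eqref{conj} they are eigenvectors of $\rho(c_j)$, with eigenvalues $a(c_j)$ and $a(c_{j+1})$. The product of these is therefore 1, and $\rho(c_j)=\rho(c_{j+1})=\pm I$ as soon as $a(c_j)^2=1$.

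Now $a$ is a homomorphism on $\pi_1S$. So \eqref{homology} gives $\prod a(c_j)^2=1$, where the product is over those $j$ with $A_j\subset N_i$. The equation omitted from 3 thus follows from the others.
\end{proof}

So a point of $\B_i(k)$ gives a boundary reducible representation of $\pi_1Y_i$. Conversely, suppose that $k$ is algebraically closed and that we are given such a representation. Pull it back to the free group $\pi_1N_i$ and lift it to $\rho\colon\pi_1N_i\to SL_2(k)$. Let $w$ span the given fixed line. Then $w$ and $\rho(x_i)w$ are independent by Lemma \ref{generate}, and after scaling $w$ they form a basis of determinant 1. In this basis $\rho\in\B_i(k)$. Hence $Y_i$ is visible if and only if the scheme $\B_i$ is non-empty.

\subsection{The eigenvalue map}

For $\rho\in\B_i(k)$ the homomorphism $\chi_\rho=a^2\colon\pi_1S\to k^*$ factors through $H_1(F)$. Let $\T(k)=\Hom(H_1(F),k^*)$, a torus of dimension $2g$. We call $\rho\mapsto\chi_\rho$ the \textbf{eigenvalue map} $\B_i\to\T$.

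\begin{lemma}
\label{bounded}
Let $E$ be a field with a discrete valuation $v$ and valuation ring $\mathcal{O}$. If $\rho\in\B_i(E)$ and $v\circ\chi_\rho=0$, then $\rho$ takes values in $SL_2(\mathcal{O})$. Consequently the eigenvalue map is finite over every algebraically closed field.
\end{lemma}

\begin{proof}
The group $\pi_1Y_i$ acts on the Bruhat--Tits tree of $SL_2(E)$. The finitely generated subgroup $\pi_1F$ is upper triangular with units on the diagonal, so it fixes a vertex. We can therefore choose an incompressible surface dual to the action which is disjoint from $F$. By \eqref{smallside} it consists of parallel copies of $F$, so $\pi_1Y_i$ fixes a vertex. Hence all traces of $\rho$ lie in $\mathcal{O}$.

For $s\in\pi_1S$ we have
\[
\rho(s)=\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix},\qquad
\rho(x_i)=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\qquad
\tr\rho(sx_i)=b+\tau a^{-1}.
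\]
Here $a$ is a unit, so $\tau$ and $b$ lie in $\mathcal{O}$. The first statement follows from Lemma \ref{generate}. By the valuative criterion the eigenvalue map is proper, and a proper map of affine varieties is finite.
\end{proof}

\subsection{Changing the field}

The next lemma adapts the $K_2$ argument of \cite{ccgls} to boundaries of higher genus.

\begin{lemma}
\label{dimension}
Over an algebraically closed field $k$, every irreducible component of $\B_i$ has dimension exactly $g$.
\end{lemma}

\begin{proof}
Take a component of dimension $d$, with function field $E$ and tautological character $\chi\colon H_1(F)\to E^*$. We must show that $d\leq g$. Let $y_1,z_1,\ldots,y_g,z_g$ be standard generators of $\pi_1F$.

The symmetric square of the tautological representation is a representation $\pi_1Y_i\to SL_3(E)$. On $\pi_1F$ it is upper triangular, with diagonal $(\chi,1,\chi^{-1})$. Lift the images of the generators to the Steinberg group $St(E)$. The product $\prod_l[\til y_l,\til z_l]\in K_2(E)$ is the value of the class of this central extension on $[F]$. It is trivial because $F$ bounds $Y_i$.

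We evaluate this product using \cite[\S\S8--9]{milnor}. The upper unitriangular group has a canonical lift to $St(E)$, normalised by the lifts of diagonal matrices, so we may replace each matrix by its diagonal part. Lifts of $\diag(s,1,s^{-1})$ and $\diag(t,1,t^{-1})$ have commutator $\{s,t\}^2$. Therefore
\begin{equation}
\label{symbol}
\prod_l\{\chi(y_l),\chi(z_l)\}^2=1\quad\text{in }K_2(E).
\end{equation}

By Lemma \ref{bounded}, some $d$ values of $\chi$ form a transcendence basis of $E$ over $k$. Extend the lexicographic monomial valuation in these variables to a valuation $w\colon E^*\to\Q^d$. Then $w\circ\chi\colon H_1(F;\Q)\to\Q^d$ is onto. For $t\neq0,1$, the vectors $w(t)$ and $w(1-t)$ are equal or one of them is zero. So, by Matsumoto's theorem, $\{s,t\}\mapsto w(s)\wedge w(t)$ is a homomorphism on $K_2(E)$. Applying it to \eqref{symbol} gives
\[
\sum_l w(\chi(y_l))\wedge w(\chi(z_l))=0.
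\]
This says that the $d$ coordinates of $w\circ\chi$ span an isotropic subspace of $H^1(F;\Q)$. They are independent, so $d\leq g$.
\end{proof}

\begin{prop}
\label{complex}
If $Y_i$ is visible then $\B_i(\C)$ is non-empty, of dimension $g$.
\end{prop}

\begin{proof}
The scheme $\B_i$ is non-empty, so it has an irreducible component of dimension at least $g+1$. By Lemma \ref{dimension} this component is not contained in the fiber over a prime. So it has a point of characteristic zero, and hence a complex point.
\end{proof}

\subsection{Visible sides}

\begin{proof}[Proof of Theorem \ref{criteria}]
Suppose that $F$ is a torus. By \eqref{smallside} $W$ is a small knot manifold, so it is either hyperbolic or Seifert fibered over a disk with two cone points. In the first case the holonomy is boundary reducible. In the second, $G$ maps onto $\Z/p*\Z/q$ with $p,q\geq2$, and $\pi_1F$ has cyclic image. Any irreducible representation of this free product in $PSL_2(\C)$ is then boundary reducible.

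For the second case let $H=H_1(W)$, let $\widehat W$ be the universal abelian cover of $W$, and let $\widehat F$ be the preimage of $F$. If $H_1(\widehat W,\widehat F)=0$ then $\widehat F$ is connected and $H_1(\widehat F)$ maps onto $H_1(\widehat W)=G'/G''$, so $\pi_1F$ maps onto $G/G''$.

By our hypothesis, then, $H_1(\widehat W,\widehat F)$ is a non-zero finitely generated $\Z[H]$-module. It has a simple quotient, which is a field $k$ on which $G$ acts through a character $\eta\colon G\to k^*$. Let $\xi(\gamma)\in k$ be the image of the based lift of a loop $\gamma$. Then $\xi(\gamma\gamma')=\xi(\gamma)+\eta(\gamma)\xi(\gamma')$, and $\xi$ vanishes on $\pi_1F$. It is not identically zero, because lifts of loops generate the module. In the affine action $z\mapsto\eta(\gamma)z+\xi(\gamma)$, the point $0$ is fixed by $\pi_1F$ but not by $G$.
\end{proof}

\section{Spiral Surfaces}
\label{spirals}

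All trees in this section are simplicial, and all actions preserve the two-colouring of the vertices. This holds for the Bruhat--Tits tree of $SL_2$.

\begin{defn}
Suppose that $\pi_1Y_i$ acts on a tree $T$, and that an end $\omega$ of $T$ is fixed by $\pi_1F$ but not by $\pi_1Y_i$. Let $h\colon T\to\R$ be a Busemann function, integral on vertices and increasing at unit speed towards $\omega$. There is a class $\psi\in H^1(F;\Z)$ with $h(\gamma y)=h(y)+\psi(\gamma)$ for $\gamma\in\pi_1F$. We call $\psi$ a \textbf{spiral class} of $Y_i$.
\end{defn}

\begin{prop}
\label{nomatch}
There is no $\psi\neq0$ such that $\psi$ is a spiral class of $Y_1$ and $-\psi$ is a spiral class of $Y_2$.
\end{prop}

Given such a class, we will build dual surfaces in the two sides and join them by a long spiral around $F$. The difficulty is that adding turns to the spiral might create new compressions without end. We rule this out first. The idea of lengthening a surface until compressions run out goes back to Freedman and Freedman~\cite{ff} and Cooper and Long~\cite{cl}.

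\subsection{Maps of height $k$}

Let $W$ be one of the sides, with a spiral class $\psi\neq0$ arising from $T$, $\omega$ and $h$. The class $\psi$ is dual to $m\geq1$ parallel copies of a non-separating simple closed curve $c\subset F$. Let $A=c\times[0,m]$ be a neighbourhood of $c$, and let $F_0$ be the closure of $F\setminus A$.

Let $\til F$ be the component of the preimage of $F$ in the universal cover $\til W$ that is stabilised by $\pi_1F$. Choose $p\colon\til F\to\R$ with $p(\gamma z)=p(z)+\psi(\gamma)$, such that $p$ is a constant integer on each lift of $F_0$, and is the $[0,m]$ coordinate plus an integer on each lift of $A$.

\begin{defn}
Let $k\in\Z$. An equivariant map $f\colon\til W\to T$, transverse to the midpoints of the edges, has \textbf{height} $k$ if $h\circ f=p+k$ on $\til F$. We write $S_f\subset W$ for the image of the preimage of the midpoints.
\end{defn}

The surface $S_f$ is two-sided, and its boundary is $c\times\{\frac12,\ldots,m-\frac12\}$. It has no disk components, since $F$ is incompressible.

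Maps of height $k$ exist for all large $k$. To see this, take any $\pi_1F$-equivariant map $f_0\colon\til F\to T$. Then $h\circ f_0-p$ is bounded. For large $k$ we can let $f(z)$ be the point on the ray from $f_0(z)$ to $\omega$ at which $h=p(z)+k$. This extends equivariantly over $\til W$ because $T$ is contractible.

We will use the usual surgeries on such maps (see \cite[\S2.4]{shalen}). By changing $f$ only in the interior of $\til W$, we can compress $S_f$ along a disk, or delete a sphere component together with whatever lies in the ball it bounds.

To \textbf{add a layer} to a map $f$ of height $k$, we attach a collar $F\times[0,1]$ to $W$, and send $(z,s)$ to the point at distance $s$ from $f(z)$ towards $\omega$. The result is a map of height $k+1$. The surface gains the piece $\{p(z)+s\in\Z+\frac12\}$, which is made of one copy of $F_0$ and some annuli. So $-\chi(S_f)$ increases by $2g-2$.

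\subsection{Adding layers}

\begin{lemma}
\label{lowerbound}
Suppose that $g\geq2$. There is a constant $C$ such that
\[
-\chi(S_f)\geq(2g-2)k-C
\]
whenever $f$ has height $k$ and $S_f$ is incompressible with no sphere components.
\end{lemma}

The proof uses normal surfaces. Give $W$ the boundary pattern $\partial A$, and call a surface or a disk \textbf{clean} if it misses $\partial A$. Triangulate $W$ so that $\partial A$ lies in the 1-skeleton and there are no vertices in the interior of $A$. We need Matveev's version of a theorem of Jaco and Oertel~\cite{jo}, which in our setting reads as follows.

\begin{numlessthm}[theorem 4.1.36 of \cite{matveev}]
Let $\Sigma\subset W$ be a connected, clean, incompressible normal surface which has no clean boundary compressing disk, and which has least weight among the surfaces isotopic to it through clean surfaces. Then every connected normal summand of $\Sigma$ is incompressible, and is not a sphere or a projective plane.
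\end{numlessthm}

\begin{proof}[Proof of Lemma \ref{lowerbound}]
The constants $C_1,C_2,\ldots$ below do not depend on $f$ or $k$. Fix $x\in\pi_1W$ with $x\omega\neq\omega$, and fix $z_0\in\til F$ lying over the interior of $F_0$. The functions $h$ and $h\circ x^{-1}$ are Busemann functions for different ends, so their sum is bounded above on $T$. They both take the value $p(z_0)+k$, at $f(z_0)$ and at $f(xz_0)$ respectively. As $h$ is 1-Lipschitz, these two points are at distance at least $2k-C_1$.

For a component $\Sigma$ of $S_f$, let $\iota(\Sigma)$ be the number of its lifts which separate $z_0$ from $xz_0$. The tree dual to the preimage of $S_f$ maps simplicially to $T$, so
\begin{equation}
\label{iota}
\sum_\Sigma\iota(\Sigma)\geq2k-C_1.
\end{equation}
The number $\iota(\Sigma)$ is unchanged by clean isotopy. It is at most the number of points in which $\Sigma$ meets the projection of any path from $z_0$ to $xz_0$.

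If $\Sigma$ is closed then it is parallel to $F$, and $\iota(\Sigma)\leq2=-\chi(\Sigma)/(g-1)$. At most $m$ components have boundary, and for these we claim that
\begin{equation}
\label{claim}
\iota(\Sigma)\leq\frac{-\chi(\Sigma)}{g-1}+C_2.
\end{equation}
Together with \eqref{iota}, this proves the lemma.

First, $\Sigma$ has no clean boundary compressing disk. Such a disk would meet $F$ in an arc in $A$. The map $f$ is constant on each lift of $\Sigma$, so $p$ takes the same value at both ends of a lift of this arc. Hence both ends lie on one curve of $\partial\Sigma$, and the arc is parallel into that curve. Since $\Sigma$ is incompressible, the disk is not a boundary compression.

So we may put $\Sigma$ in least weight normal form and apply the theorem above. Write $\Sigma$ as a sum of fundamental surfaces, of which there are finitely many. Every clean normal curve in $A$ is a copy of the core, so at most $m$ terms of this sum have boundary. Pairing off the closed terms, we get
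\[
\Sigma=\Sigma_0+2Q,
\]
where $Q$ is closed and $\Sigma_0$ belongs to a finite list. Each component of $2Q$ is two-sided and is a summand of $\Sigma$. It is therefore parallel to $F$, by the theorem and \eqref{smallside}. If there are $\nu$ of these components, then
\[
-\chi(\Sigma)=(2g-2)\nu-\chi(\Sigma_0).
\]

By \eqref{smallside} $W$ contains no incompressible torus, and hence no Klein bottle. So every closed fundamental summand of $\Sigma$ has negative Euler characteristic. It follows that the components of $2Q$, which have Euler characteristic $2-2g$, also belong to a finite list of normal surfaces.

Any disjoint family from this list consists of levels of a collar of $F$. For each such family, choose a path from $z_0$ to $xz_0$ whose projection meets each member of the family twice. Take it in general position with respect to the finitely many possibilities for $\Sigma_0$. When we form the Haken sum, we may draw parallel copies close together, so that the double curves miss the path. This gives $\iota(\Sigma)\leq2\nu+C_3$, which is \eqref{claim}.
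\end{proof}

\begin{lemma}
\label{layers}
There is a map $f$ of some height such that the surface obtained from $S_f$ by adding any number of layers is incompressible and has no sphere components.
\end{lemma}

\begin{proof}
If $g=1$ then a layer only adds a collar to each boundary curve, so any $f$ with $S_f$ incompressible and free of spheres will do.

Suppose that $g\geq2$. For large $k$, let $\mu_k$ be the least value of $-\chi(S_f)$ over maps $f$ of height $k$ for which $S_f$ has no sphere components. Compressing a component other than a torus lowers $-\chi$ and creates no spheres. Compressible tori can be compressed and deleted. So $\mu_k$ is attained by an incompressible surface, which has no tori by \eqref{smallside}. Conversely, any surface without tori that attains $\mu_k$ is incompressible.

Adding a layer shows that $\mu_{k+1}\leq\mu_k+2g-2$. So the integers $\mu_k-(2g-2)k$ are non-increasing. They are bounded below by Lemma \ref{lowerbound}, so they are constant from some $k_0$ on. Let $S_f$ be an incompressible surface attaining $\mu_{k_0}$. After adding $l$ layers it attains $\mu_{k_0+l}$ and still has no tori, so it is still incompressible.
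\end{proof}

\subsection{Joining the two sides}

\begin{proof}[Proof of Proposition \ref{nomatch}]
Suppose that there is such a $\psi$. Apply Lemma \ref{layers} to $Y_1$ using the function $p$, and to $Y_2$ using $-p$, to obtain maps $f_1$ and $f_2$. For an integer $l\geq1$, write
\[
Y=Y_1\cup(F\times[0,l])\cup Y_2,\qquad
\Sigma=S_{f_1}\cup\{p(z)+s\in\Z+\tfrac12\}\cup S_{f_2}.
\]
Let $Y_i^+=Y_i\cup(F\times[0,l])$. The middle piece of $\Sigma$ is also the set $\{-p(z)+(l-s)\in\Z+\frac12\}$. So for both values of $i$, the surface $\Sigma\cap Y_i^+$ is the result of adding $l$ layers to $S_{f_i}$. It is incompressible in $Y_i^+$, and we keep the name $f_i$ for the extended map.

The two-colouring of each tree colours the complement of $\Sigma$ in $Y_i^+$. In the collar, both colourings are given, up to exchanging the colours, by the parity of the integer nearest to $p+s$. So they combine to a colouring of $Y\setminus\Sigma$, and $\Sigma$ is two-sided. None of its pieces is a disk or a sphere, so it has no sphere components.

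We claim that $\Sigma$ is incompressible. The level $F\times\{\frac12\}$ is the union of $F_0\times\{\frac12\}$, which lies in $\Sigma$, and $m$ annuli $c\times[j-1,j]\times\{\frac12\}$, which meet $\Sigma$ exactly in their boundaries. Suppose that there is a compressing disk, and choose one, $\Delta$, whose intersection with these annuli has the fewest components. The annuli are $\pi_1$-injective. So the usual surgeries on innermost disks and outermost arcs show that every component of the intersection is an arc spanning an annulus.

If there is such an arc, an outermost one in $\Delta$ cuts off a disk lying in $Y_1^+$ or $Y_2^+$. The spanning arc is then homotopic in that $Y_i^+$, relative to its ends, to an arc in $\Sigma$. So $f_i$ takes the same value at the two ends of a lift. This is impossible, since $p$ changes by 1 along the spanning arc. Hence $\Delta$ misses the annuli and lies in one $Y_i^+$. But $\Sigma\cap Y_i^+$ is incompressible, and the claim follows.

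By our hypothesis on $Y$, every component of $\Sigma$ is now isotopic to $F$. If $g\geq2$, the middle piece of $\Sigma$ has at most $2m$ components and Euler characteristic $(2-2g)l$. For large $l$ some component of $\Sigma$ then has genus greater than $g$, a contradiction.

If $g=1$, take a component of $\Sigma$ meeting $F\times\{0\}$. These are isotopic incompressible tori which meet transversely in essential curves. By \cite[Proposition 5.4]{waldhausen} there is a product region between an annulus in one and an annulus in the other, lying on one side of $F\times\{0\}$. The function $p$ changes along a spanning arc of the annulus in $F\times\{0\}$, and we reach the same contradiction as for the outermost disk.
\end{proof}

\section{Limiting Equations and Solutions}
\label{limiting}

We now assume that both sides are visible, and we work over $\C$.

\subsection{Matching the eigenvalues}

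\begin{prop}
\label{match}
The set of pairs $(\rho_1,\rho_2)\in\B_1(\C)\times\B_2(\C)$ with $\chi_{\rho_1}\chi_{\rho_2}=1$ is finite and non-empty.
\end{prop}

\begin{proof}
We show that the map $\Phi\colon\B_1\times\B_2\to\T$, given by $\Phi(\rho_1,\rho_2)=\chi_{\rho_1}\chi_{\rho_2}$, is proper. Let $(\rho_1,\rho_2)$ be a point over a field with a discrete valuation $v$, and suppose that $v\circ\chi_{\rho_1}+v\circ\chi_{\rho_2}=0$.

Each $\pi_1Y_i$ acts on the Bruhat--Tits tree. The end corresponding to $e_1$ is fixed by $\pi_1F$ and moved by $x_i$. The associated spiral class is $v\circ\chi_{\rho_i}$, up to a sign which is the same for both values of $i$. By Proposition \ref{nomatch} both classes vanish, and by Lemma \ref{bounded} both representations are defined over the valuation ring.

So $\Phi$ is proper, and hence finite. Its domain has dimension $2g=\dim\T$ by Proposition \ref{complex}, so it is onto.
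\end{proof}

Fix a pair $(\rho_1^0,\rho_2^0)$ as in the proposition.

\subsection{Changing variables}

For a representation $\rho_2$ of $\pi_1N_2$, let $\rho_2'$ be its conjugate by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. On $\pi_1S$, the representation $\rho_1^0$ is upper triangular and $(\rho_2^0)'$ is lower triangular. Their diagonals agree up to a homomorphism $\sigma\colon\pi_1S\to\{\pm1\}$, which we now fix.

Our unknowns are arbitrary representations $\rho_i\colon\pi_1N_i\to SL_2(\C)$ and a number $\eps\in\C$. They form a smooth variety of dimension $6r+1$, containing the point $q_0=(\rho_1^0,\rho_2^0,0)$. Put
\[
D=\diag(1,\eps),\qquad D^*=\diag(\eps,1).
\]
In general we write $X^*$ for the adjugate of a $2\times2$ matrix $X$. For $s\in\pi_1S$, write
\[
\rho_1(s)=\begin{pmatrix}a_s&b_s\\c_s&d_s\end{pmatrix},\qquad
\lambda(s)=\sigma(s)\rho_2'(s)=\begin{pmatrix}a'_s&b'_s\\c'_s&d'_s\end{pmatrix},
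\]
and define the \textbf{error}
\[
E(s)=\rho_1(s)D-D\lambda(s)=
\begin{pmatrix}a_s-a_s'&\eps b_s-b_s'\\ c_s-\eps c_s'&\eps(d_s-d_s')\end{pmatrix}.
\]
The elements $s$ with $E(s)=0$ form a subgroup. If this is all of $\pi_1S$ and $\eps\neq0$, then $\rho_1$ and $D\rho_2'D^{-1}$ agree on $\pi_1S$ up to sign. They then define a representation $\pi_1M\to PSL_2(\C)$.

\begin{defn}
The \textbf{limiting equations} are:
\begin{enumerate}
\item $\rho_i(x_i)e_1=e_2$ for $i=1,2$.
\item $b_s'=\eps b_s$ and $c_s=\eps c_s'$ for all $s\in\mathcal{S}$.
\item $a_s=a_s'$ for all $s\in\mathcal{S}$ other than the boundary loop $c_1$.
\end{enumerate}
We write $\mathfrak{Z}$ for their set of solutions.
\end{defn}

There are $4+2(2r-1)+(2r-2)=6r$ equations, and $q_0$ satisfies them. So every component of $\mathfrak{Z}$ through $q_0$ has dimension at least 1.

For $s\in\mathcal{S}$, equations 2 give $b_sc_s=b_s'c_s'$, and hence $a_sd_s=a_s'd_s'$. Near $q_0$ we have $a_s\neq0$, so on $\mathfrak{Z}$
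\begin{equation}
\label{error}
E(s)=(a_s-a_s')\,\diag\!\left(1,-\eps\,d_s'/a_s\right).
\end{equation}
In particular $E(s)=0$ for $s\in\mathcal{S}\setminus\{c_1\}$.

\subsection{The redundant equation}

It remains to recover the equation we left out. Let $X_j=\rho_1(x_j)$ for odd $j$ and $X_j=\rho_2'(x_j)$ for even $j$, and set
\[
P=X_1DX_2D^*\,X_3DX_4D^*\cdots X_{n-1}DX_nD^*.
\]
At $q_0$, the matrices $D$ and $D^*$ are the two coordinate projections. So $\tr P(q_0)$ is the product of the lower left entries of the odd $X_j$ and the upper right entries of the even $X_j$. By Lemma \ref{sutures},
\begin{equation}
\label{nonzero}
\tr P(q_0)\neq0.
\end{equation}

\begin{lemma}
\label{redundant}
At all points of $\mathfrak{Z}$ near $q_0$, we have $E(s)=0$ for every $s\in\pi_1S$.
\end{lemma}

\begin{proof}
At $q_0$ we have $\rho_1(c_j)=\lambda(c_j)=\kappa_jI$, with $\kappa_j=\pm1$. Put
\[
C_j=\kappa_j\rho_1(c_j),\qquad C_j'=\kappa_j\lambda(c_j),\qquad E_j=\kappa_jE(c_j)=C_jD-DC_j'.
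\]
We have $C_jX_j=X_jC_{j+1}$ for odd $j$, and $C_j'X_j=X_jC_{j+1}'$ for even $j$. Indeed, by \eqref{conj} these hold up to constant signs, and at $q_0$ the signs are positive. Taking adjugates in the definition of $E_j$ gives
\[
C_j'D^*-D^*C_j=C_j'E_j^*C_j.
\]
We know that $E_j=0$ for $2\leq j\leq n-1$. So when we move $C_1$ through $P$ from left to right, only two error terms appear:
\[
C_1P=PC_1+L\,E_nX_nD^*+L\,DX_n\,C_1'E_1^*C_1,
\]
where $L=X_1DX_2D^*\cdots X_{n-1}$. Taking traces,
\begin{equation}
\label{identity}
\tr(L\,E_nX_nD^*)+\tr(L\,DX_n\,C_1'E_1^*C_1)=0.
\end{equation}

By \eqref{error}, $E_1=\delta\,\Theta$, where $\delta$ is a scalar function and $\Theta$ is a matrix function equal to $\diag(1,0)$ at $q_0$. By \eqref{cn}, and since $E(u_1)=E(u_2)=0$,
\[
E_n=\delta\,\Theta',\qquad\Theta'=\kappa_1\kappa_n\,\rho_1(u_1)\,\Theta\,\lambda(u_2).
\]
At $q_0$ the matrix $\rho_1(u_1)$ is upper triangular and $\lambda(u_2)$ is lower triangular, and \eqref{cn} gives $\kappa_n=a_{u_1}\kappa_1a_{u_2}$. So $\Theta'$ also equals $\diag(1,0)$ at $q_0$.

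Thus \eqref{identity} has the form $\delta U=0$, where $U$ is continuous near $q_0$. At $q_0$ we have $\Theta'=D$ and $C_1'\Theta^*C_1=D^*$, so $U(q_0)=2\tr P(q_0)$. This is non-zero by \eqref{nonzero}. Hence $\delta=0$ near $q_0$, and $E$ vanishes on the whole basis $\mathcal{S}$.
\end{proof}

\subsection{$q_0$ gives an ideal point}

\begin{lemma}
\label{isolated}
The point $q_0$ is isolated in $\mathfrak{Z}\cap\{\eps=0\}$.
\end{lemma}

\begin{proof}
Let $(\rho_1,\rho_2,0)\in\mathfrak{Z}$ be near $q_0$. Both $\rho_i$ satisfy equations 1 and 2 of Definition \ref{defB}. By Lemma \ref{redundant}, the squares of their upper left entries are mutually inverse homomorphisms on $\pi_1S$.

Let $\theta_j$ be the square of the upper left entry of $\rho_1(c_j)$. Lemma \ref{sutures}, applied to $\rho_1$ for odd $j$ and to $\rho_2$ for even $j$, gives $\theta_j\theta_{j+1}=1$ for all $j$. With \eqref{homology} this gives $\theta_1^{\,n}=1$. Since $\theta_1$ is close to 1, every $\theta_j$ equals 1. So $(\rho_1,\rho_2)$ lies in the finite set of Proposition \ref{match}.
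\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The non-separating case was dealt with in section \ref{minimal}. In the separating case there is a curve in $\mathfrak{Z}$ through $q_0$, and by Lemma \ref{isolated} $\eps$ is not identically zero on it. Let $v$ be the valuation given by a branch of this curve at $q_0$, with valuation ring $\mathcal{O}$. Then $v(\eps)>0$.

By Lemma \ref{redundant}, $\rho_1$ and $D\rho_2'D^{-1}$ define a projective representation $\rho$ of $\pi_1M$ over the function field of the curve. As $D^{-1}=\eps^{-1}D^*$, we have
\[
\tr^2\rho(\beta)=\eps^{-n}(\tr P)^2.
\]
This has a pole at $q_0$ by \eqref{nonzero}, while $\tr^2\rho(\alpha)$ tends to 4. So the characters of $\rho$ form a curve, and $v$ gives an ideal point of it which strongly detects $\alpha$.

In the Bruhat--Tits tree of $v$, the group $\pi_1N_1$ fixes the class of the lattice $\mathcal{O}^2$, and $\pi_1N_2$ fixes the class of $D\mathcal{O}^2$. Hence $\pi_1S$ fixes the segment between them. There is therefore an equivariant map to the tree which sends the lifts of $N_1$ and $N_2$ to vertices, and the lifts of a collar of $S$ across translates of this segment. Its dual surface consists of $v(\eps)$ parallel copies of $S$. So $S$ is detected.
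\end{proof}

\subsection{Necessity of visibility}

We finish with the converse mentioned in the introduction. Here we keep the notation of section \ref{minimal} but do not assume that the sides are visible.

\begin{prop}
\label{converse}
Suppose that every essential surface of slope $\alpha$ in $M$ is isotopic to $S$. Then $\alpha$ is strongly detected by an ideal point at which $\tr^2\alpha=4$ if and only if both sides of $F$ are visible.
\end{prop}

\begin{proof}
We have just proved one direction. Suppose that there is such an ideal point. An essential surface dual to its tree consists of parallel copies of $S$, so each $\pi_1N_i$ fixes a non-empty subtree. The action has no global fixed point, so these two subtrees are disjoint. The group $\pi_1S$ fixes the bridge between them.

Consider the vertex at which the bridge leaves the subtree of $\pi_1N_i$. The action on its link, a copy of $\mathbb{P}^1(\C)$, is a representation of $\pi_1N_i$. In it $\pi_1S$ fixes the first edge of the bridge, and $\pi_1N_i$ does not. By Lemma \ref{generate} and \eqref{conj}, each $c_j$ fixes two distinct points of the link. Its squared trace is 4, so it acts trivially. The representation thus factors through $\pi_1Y_i$, and is boundary reducible.
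\end{proof}

\end{document}
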